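\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\CO{\mathcal{CO}}
\def\OC{\mathcal{OC}}
\def\CY{\mathcal{CY}}
\def\GW{\mathrm{GW}}
\def\NE{\mathrm{NE}}
\def\Pb{\overline{P}}
\def\Rsm{R^{\mathrm{small}}}
\def\Rbig{R^{\mathrm{big}}}
\def\gbig{g^{\mathrm{big}}}
\def\diag{\mathsf{diag}}

\title{A short construction of the big relative Fukaya category and its open--closed maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler construction of Sheridan's big relative Fukaya category, its closed--open and open--closed maps and the Cardy relation, and deduce the split-generation criterion. We use one almost complex structure, singular chains as constraints, and interior marked points which may collide. The construction works over the ring of divided power series. The closed--open map is the first-order deformation class by definition. We also compare it with partial derivatives in the bulk variables, a comparison which is complete only up to torsion.
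\end{abstract}

\section{Introduction}

\subsection{Overview and earlier work}

Perutz and Sheridan \cite{PS} constructed the small relative Fukaya category over a Novikov ring with integer coefficients. Sheridan \cite{S} added bulk deformations, and established the properties of the closed--open and open--closed maps which lead to Abouzaid's generation criterion. We reprove the theorems of \cite[Section 1.5]{S}, with four simplifications.

\begin{enumerate}
\item Interior marked points may collide, and the almost complex structure is fixed. The spaces of domains then have explicit charts, in which one formula extends perturbation data from the boundary. This replaces the semianalytic stratification theory of \cite[Appendix A]{S}. Sphere bubbles carry no perturbation data, and one local dimension count excludes them.
\item Constraints are singular cubes, so domains have no Morse flowlines.
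\item Unitality is deduced by algebra, and needs no perturbation data compatible with a forgetful map. Bounding cochains are handled by substitution, without functoriality of Hochschild invariants.
\item Only one sign is computed. The others are constants which can be removed afterwards.
\end{enumerate}

\begin{rem}
Stabilizing by a divisor is due to Cieliebak--Mohnke \cite{CM}, and we use the version in \cite{PS}. Colliding intersection points are used for Floer cylinders by Pomerleano--Seidel \cite{PoS}. Our dimension count is of the kind introduced by Hofer--Salamon \cite{HS}, and singular chains as bulk constraints go back to \cite{FOOO}. The three degenerations we use are the usual ones \cite{Ab,Ga,S}, and we organize signs by orientation lines as in \cite{Se,S}. The observation that an invertible idempotent is a unit is applied to bounding cochains in \cite[Section 2]{PS}.

Generation criteria with bulk deformations are also proved in \cite{VWX}, using stabilizing divisors, and in \cite{AFOOO}, using Kuranishi structures on any closed symplectic manifold. Both work over a field of characteristic zero.
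\end{rem}

We use no result of \cite{S}. We take as known Gromov--Floer compactness, gluing and the orientation theory of Cauchy--Riemann operators, together with the definitions of the exact Fukaya category and of Gromov--Witten invariants. From \cite{PS} we need a maximum principle and the generic regularity of simple holomorphic spheres.

\subsection{Geometric data}

Let $(X,\omega)$ be a closed connected symplectic $2n$-manifold and $(W,\theta)$ a Liouville subdomain. Let $V=\bigcup_{q\in Q}V_q\subset X\setminus W$ be a \emph{system of divisors}. This means that the $V_q$ are closed codimension-two submanifolds meeting transversely, their classes span $H^2(X,W;\Q)$, and each of these classes occurs at least $n+1$ times. Write $V_K=\bigcap_{q\in K}V_q$, with $V_\emptyset=X$, and $A\cdot V=\sum_qA\cdot V_q$.

Let $J$ be a compatible almost complex structure for which the $V_q$ are almost complex and $W$ has a convex collar in the sense of \cite{PS}. We assume that $\kappa=[\omega;\theta]$ lies in the interior of the cone spanned by the classes of the $V_q$, and that $c_1(TX)$ lifts to this cone. Let $\NE\subset H_2(X,W)/\text{torsion}$ be the dual monoid, and $\Rsm$ the graded completion of $\Z[\NE]$, with monomials $r^A$.

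A \emph{brane} is a closed exact oriented Lagrangian in the interior of $W$, with a spin structure and a grading. Everything is graded by a grading datum as in \cite[Section 1.2]{S}. Degrees of operations are given by the usual index formula, and we track only parities.

\subsection{Coefficient rings and bulk elements}

A \emph{coefficient ring} is a graded-commutative differential graded $\Rsm$-algebra $R$ with a complete filtration $R=R_{\ge0}\supset R_{\ge1}\supset\cdots$, compatible with all of this structure.

Let $C$ be a Morse cochain complex of $X$ over $\Z$. Choose a basis $x_1,x_2,\dots$ such that $x_1,\dots,x_N$ are cocycles, form a basis of $H^*(X;\Z)/\text{torsion}$, and span a direct summand of the complex $C$. Take dual variables $r_i$ of degree $2-|x_i|$, with the differential for which $\alpha=\sum_ir_ix_i$ is closed. The ring $\Rbig$ is the completed $\Rsm$-span of the divided monomials $\prod_i r_i^{k_i}/k_i!$, filtered by total order.

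Let $T$ be the tensor algebra on $C[2]$, with the coproduct $\Delta$ for which letters are primitive. Thus $\Delta$ splits a word into two complementary subwords in all possible ways.

\begin{defn}
A \emph{bulk element} over $R$ is a series $g=1+g_1+g_2+\cdots$ of degree zero, with $g_k\in R_{\ge k}\otimes C[2]^{\otimes k}$, such that $dg=0$ and $\Delta g=g\otimes g$.
\end{defn}

Products of bulk elements are bulk elements. The main example is the ordered product
\[
\gbig=\exp(r_1x_1)\exp(r_2x_2)\cdots\exp(r_Nx_N),
\]
which is defined over $\Rbig$. Another is $\exp(\alpha)$, defined over the larger ring $R^+$ in which each monomial of total order $k$ in the $r_i$ may be divided by $k!$.

\subsection{Statement of results}

Fix a bulk element $g$ over $R$. The \emph{big relative Fukaya category} is the case $R=\Rbig$, $g=\gbig$ of the following.

\begin{thm}\label{thm:cat}
There is a curved $R$-linear $A_\infty$ category $\F_g$ whose objects are the branes, with morphism spaces free of finite rank and curvature in $R_{\ge1}$. For $g=1$ it is the small relative Fukaya category. In particular $\F_{\gbig}$ reduces to that category modulo the bulk variables.
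\end{thm}

Let $R\to S$ be a morphism of coefficient rings, and $\A$ the category of bounding cochains on $\F_g\otimes_RS$. Let $QH^*(X;S)=H(C\otimes S)$, with the quantum product $\star$ recalled in Section \ref{sec:QH} and its unit $e$. For $\gbig$ and classes modulo torsion, it is given by
\begin{equation}\label{eq:GW}
\langle a\star b,c\rangle=\sum_{\beta,k}\frac{r^\beta}{k!}\,\GW_{\beta,3+k}(a,b,c,\alpha,\dots,\alpha),
\end{equation}
where $\alpha$ is projected to $H^*(X;\Z)/\text{torsion}$.

\begin{thm}\label{thm:co}
The category $\A$ is cohomologically unital, and there is a unital homomorphism of graded algebras
\[
\CO:QH^*(X;S)\to HH^*(\A),
\]
which is $S$-linear on the chain level. For $S=R$, the class $\CO(a)$ is the first-order deformation class of $\F_g$ in the bulk direction $a$. That is, it is represented by the coefficient of $\epsilon$ in the structure maps of $\F_{(1+\epsilon a)g}$, where $\epsilon^2=0$.
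\end{thm}

\begin{thm}\label{thm:oc}
There is a homomorphism of $QH^*(X;S)$-modules
\[
\OC:HH_*(\A)[-n]\to QH^*(X;S).
\]
\end{thm}

\begin{thm}\label{thm:cardy}
There is a bimodule morphism $\CY:\A_\Delta[-n]\to\A^!$ for which the following square commutes:
\[
\begin{tikzcd}
HH_*(\A)[-n]\ar[r,"\OC"]\ar[d,"\CY_*"']&QH^*(X;S)\ar[d,"\CO"]\\
HH_*(\A,\A^!)\ar[r,"\bar\mu"]&HH^*(\A).
\end{tikzcd}
\]
\end{thm}

\begin{thm}\label{thm:gen}
A full subcategory $\B\subset\A$ such that $e\in\OC(HH_*(\B))$ split-generates $\A$.
\end{thm}

Section \ref{sec:gen} says what split-generation means when $S$ is not a field. We also compare $\CO$ with the derivatives of the structure maps $\mu$.

\begin{prop}\label{prop:KS}
Let $g=\gbig$ and $i\le N$. The class $\CO(x_i)-[\partial\mu/\partial r_i]$ vanishes if $x_i$ is even. If $x_i$ is odd, it vanishes modulo $r_i$ and is killed by $2$. For $g=\exp(\alpha)$ with rational coefficients, $\CO$ is chain homotopic to $x_i\mapsto\partial\mu/\partial r_i$ on all of $C$.
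\end{prop}

\begin{rem}
In \cite{S}, a disc with $k$ ordered bulk points has weight $r_{i_1}\cdots r_{i_k}/k!$, which is the case $g=\exp(\alpha)$. The coefficient of $r_1r_2$ is then half the sum of two counts made with different perturbations, and we see no reason for it to be an integer. This is why we treat both bulk elements. The choice $\exp(\alpha)$ gives the theorems with the weights of \cite{S}, over the ring $R^+$ containing those weights. The choice $\gbig$ gives them over $\Rbig$ itself.

In \cite{S}, as here, $\CO$ is defined by singling out the first bulk point, and the last assertion of Theorem \ref{thm:co} records this. One might read that assertion more strongly, as $\CO(x_i)=[\partial\mu/\partial r_i]$ over $\Rbig$ in every direction. \emph{We fall short of this reading in two respects.} For odd classes we obtain it only up to $2$-torsion. For torsion classes we do not obtain it, since $\gbig$ does not involve their variables. Neither exception arises with rational coefficients, or when $H^*(X;\Z)$ is free and even.
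\end{rem}

\section{Algebraic preliminaries}

\subsection{Operations and bounding cochains}

For an $A_\infty$ category $\A$, possibly curved, put $\A(L_0,L_1)=hom(L_0,L_1)[1]$, and write $\A(L_0,\dots,L_s)$ for the tensor product of consecutive such spaces. All signs follow the Koszul rule. The structure maps form an odd element $\mu$ with $d\mu+\mu\circ\mu=0$.

An \emph{operation} $\Phi$ is a collection of multilinear maps whose inputs and outputs are arranged along the boundary of a surface. There are finitely many \emph{distinguished} inputs and outputs, and any number of \emph{extra} inputs between them. It may also depend linearly on an auxiliary complex such as $C$. Put
\begin{equation}\label{eq:del}
\partial\Phi=d\Phi+\mu\circ\Phi-(-1)^{|\Phi|}\Phi\circ\mu .
\end{equation}
Here $d$ comes from the coefficient ring and the auxiliary complex. The term $\mu\circ\Phi$ sums over all ways of feeding an output of $\Phi$ to $\mu$, and $\Phi\circ\mu$ over all ways of feeding the output of $\mu$ to $\Phi$. In the latter, a distinguished input of $\Phi$ must be fed by a copy of $\mu$ which takes that distinguished input.

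Up to the customary shifts, \eqref{eq:del} is the standard differential in the following cases.
\begin{itemize}
\item A disc with one output gives the Hochschild cochains $CC^*$.
\item A disc with one input gives the dual of the Hochschild chains $CC_*$.
\item An annulus with an input on one circle and an output on the other gives $Hom(CC_*,CC^*)$.
\item A disc with one input and two outputs gives the bimodule pre-morphisms $\A_\Delta\to\A^!$, where
\[
\A^!(K,L)=\prod_{D_0,\dots,D_s}Hom\bigl(\A(D_0,\dots,D_s),\A(D_0,L)\otimes\A(K,D_s)\bigr).
\]
\end{itemize}
The cup product, the cap product and $\bar\mu$ are, up to the same shifts,
\begin{align*}
\varphi\cup\psi&=\textstyle\sum\mu(\dots,\varphi(\dots),\dots,\psi(\dots),\dots),\\
\varphi\cap c_0[c_1|\dots|c_s]&=\textstyle\sum\mu(\dots,\varphi(\dots),\dots,c_0,\dots)[\dots],\\
\bar\mu(\varphi[c_1|\dots|c_s])(d_1,\dots,d_t)&=\textstyle\sum\mu(d_1,\dots,d_i,\varphi',c_1,\dots,c_s,\varphi'',d_{j+1},\dots,d_t),
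\end{align*}
where $\varphi'\otimes\varphi''=\varphi(d_{i+1},\dots,d_j)$ in the last line.

A \emph{bounding cochain} on $L$ is an element $b$ of $S_{\ge1}\cdot hom(L,L)$, of degree one, with $db+\sum_s\mu(b,\dots,b)=0$. Let $\Phi^b$ be obtained from $\Phi$ by inserting bounding cochains as extra inputs in all possible ways. The sum converges by completeness. The category of bounding cochains has structure maps $\mu^b$ and no curvature.

\begin{lem}\label{lem:bc}
Insertion commutes with composition of operations, and $\partial(\Phi^b)=(\partial\Phi)^b$.
\end{lem}
\begin{proof}
Each inserted $b$ in a composite belongs to exactly one factor, which gives the first claim. The two sides of the formula differ by terms in which $db$ or $\mu(b,\dots,b)$ is an extra input, and these cancel.
\end{proof}

\subsection{Units}

Now let $\A$ be as in the introduction. We will see that its structure maps are congruent modulo $S_{\ge1}$ to those of the exact Fukaya category $\F(W)$ over $\Z$.

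\begin{lem}\label{lem:unit}
Let $E\in HH^0(\A)$ be an idempotent whose length-zero components $E_L$ are congruent modulo $S_{\ge1}$ to $\pm$ cohomological units of $\F(W)$. Then the $E_L$ are cohomological units, and $E$ acts as the identity on $HH^*(\A)$ and $HH_*(\A)$.
\end{lem}
\begin{proof}
Let $m$ be left or right multiplication by $E_L$ on a morphism space. Its cone has differential $D=d_S+D_0+D_+$. Here $D_0$ is the differential of an acyclic finite free $\Z$-complex, and $D_+$ has entries in $S_{\ge1}$. Take a contraction $h$ of $D_0$. Then $Dh+hD$ is $S$-linear and congruent to $1$, so it is invertible. Thus the cone is contractible and $m$ is an $S$-linear homotopy equivalence.

Cup and cap product with $E$ preserve the length filtrations, and act on the associated graded complexes by $m$ on one factor. The first filtration is complete, and the second is exhaustive and bounded below, so both products are quasi-isomorphisms. On cohomology, all of these maps are therefore bijective and idempotent, hence equal to the identity.
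\end{proof}

\subsection{Generation}\label{sec:gen}

Write $Y_K=\A(-,K)$. We say that $\B$ \emph{split-generates} if each $Y_K$ is a retract, in the homotopy category of modules, of a finite iterated extension of modules $Y_B\otimes_SM$. Here $B\in\B$, and $M$ is a differential graded $S$-module which is free of finite rank. Over a field, which is the case treated by the algebraic lemma in \cite{S}, this is the usual notion. The next proof is Abouzaid's \cite[Lemma 1.4]{Ab}.

\begin{lem}\label{lem:gen}
If the unit lies in $\bar\mu(HH_*(\B,\A^!))$, then $\B$ split-generates.
\end{lem}
\begin{proof}
Take the length-zero component at $K$ of a preimage of the unit. It is a cycle $\zeta\in U(K)$, where $U$ is the bar complex
\[
U=\bigoplus\A(-,B_0)\otimes\A(B_0,\dots,B_s)\otimes\A(B_s,K),
\]
and $\mu(\zeta)$ is a unit of $K$. Restrict the sum to bounded length and finitely many $B_i\in\B$, in such a way that it still contains $\zeta$. The length filtration then makes $U$ an iterated extension of the permitted kind.

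The cycle $\zeta$ defines a module map $Y_K\to U$, and $\mu$ defines $U\to Y_K$. Their composite is homotopic to the map defined by $\mu(\zeta)$. Its linear term is a homotopy equivalence, so the length filtration shows that it is invertible in the homotopy category.
\end{proof}

\section{Domain moduli spaces}

\subsection{Cores and their decorations}

A \emph{core} is a Riemann surface with distinguished inputs and outputs on its boundary, and with \emph{special} interior points. The \emph{fixed} cores are:
\begin{itemize}
\item $\mu$, a disc with one output;
\item $\CO$, a disc with one output and one special point;
\item $\OC$, a disc with one input and one special point;
\item $\CY$, a disc with one input and two outputs;
\item $\GW$, a sphere with three special points;
\item the disjoint unions $\GW\sqcup\CO$, $\OC\sqcup\GW$ and $\OC\sqcup\CO$.
\end{itemize}
The \emph{moving} cores depend on $\lambda\in[0,1]$. They are the products $[0,1]\times F$, for $F\ne\mu$ fixed, and the following three \emph{$H$-cores}.
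\begin{itemize}
\item $H_\CO$ is the unit disc with an output at $-i$ and special points $\pm\lambda$. At $\lambda=0$ it is $\GW$ and $\CO$ joined at an interior node. At $\lambda=1$ it is two $\CO$ discs feeding a $\mu$ disc.
\item $H_\OC$ is the same, with an input at $-i$. At $\lambda=0$ it is $\OC$ and $\GW$ joined at an interior node. At $\lambda=1$, a $\CO$ disc and the distinguished input feed a $\mu$ disc, which feeds an $\OC$ disc.
\item $H_\CY$ is the annulus $\lambda\le|z|\le1$, with an input at $-\lambda$ and an output at $1$. At $\lambda=0$ it is $\OC$ and $\CO$ joined at an interior node. At $\lambda=1$ it is a $\CY$ disc whose two outputs feed a $\mu$ disc.
\end{itemize}

We decorate a core with extra inputs, with branes labelling the boundary arcs, and with interior points: $\ell$ \emph{divisor points} and $k$ ordered \emph{bulk points}. The discrete part of this information is a \emph{type} $\tau$. For a disconnected core, the type records which points lie on which component. For $\mu$ we exclude the unstable types, which have $k=\ell=0$ and at most one input. Inputs and outputs are called \emph{ends}.

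Let $P_\tau$ be the moduli space of decorated cores in which all the points are distinct. Let $\Pb_\tau$ be the compact space obtained from its Deligne--Mumford compactification by contracting all sphere components. So discs bubble off as usual, but interior points may coincide with each other or with a special point or node. The universal curve over $\Pb_\tau$ retains the sphere belonging to the core, if there is one. However, \emph{the positions of points on that sphere are not recorded in $\Pb_\tau$}. For instance $\Pb_\tau$ is a point for $\GW$.

The \emph{boundary} of $\Pb_\tau$ is the locus of curves with a boundary node. For $[0,1]\times F$ we also include $\lambda=0,1$. A curve with boundary nodes consists of $\mu$ discs together with a main part. The main part is a decorated core of the same kind or, over $\lambda=1$ in an $H$-core, consists of the discs listed above. This determines which branch of each node is an output. Each component inherits an ordering of its bulk points, so each face is a product of spaces $\Pb_{\tau'}$.

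\subsection{Charts and extension}

Collisions of interior points take place away from the boundary nodes, so plumbing gives charts just as for ordinary pointed discs. They have the form
\[
N\times[0,\epsilon)^m,
\]
with one gluing parameter $\rho_i$ for each boundary node, and with $N$ a subset of a Euclidean space. The set $N$ is a manifold, possibly with boundary, except near the interior node of $H_\CY$. There the coordinates $(x,y)$ of each nearby point are subject to $xy=\lambda$. We call a function \emph{smooth} if it is locally the restriction of a smooth function of the ambient coordinates. For $[0,1]\times F$, we count $\lambda$ or $1-\lambda$ among the $\rho_i$.

There is one exception to this description, over $\lambda=1$ in an $H$-core. The core has two nodes there, exchanged by a reflection, and the family is the locus where their gluing parameters agree. Each of these parameters pulls back to a positive function times the product of the gluing parameters lying over it. After absorbing the positive functions into the coordinates, $\Pb_\tau$ is the subset
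\begin{equation}\label{eq:corner}
\rho'_1\cdots\rho'_a=\rho''_1\cdots\rho''_b
\end{equation}
of a chart as above. We keep the notation $\rho_i$ for the remaining parameters.

\begin{lem}\label{lem:ext}
A function $f$ on the boundary of $\Pb_\tau$ which is smooth on each face extends smoothly to $\Pb_\tau$.
\end{lem}
\begin{proof}
By a partition of unity we may work in one chart. Let $\pi_i,\pi_i',\pi_i''$ be the commuting operators which substitute $0$ for $\rho_i,\rho'_i,\rho''_i$. Put
\[
\Pi=1-\prod_i(1-\pi_i),\qquad
E=\Bigl(1-\prod_i(1-\pi_i')\Bigr)\Bigl(1-\prod_j(1-\pi_j'')\Bigr),
\]
with $E=0$ if there is no equation \eqref{eq:corner}. Consider $(\Pi+E-\Pi E)f$. Each term in its expansion evaluates $f$ on a face, so it is defined and smooth on $\Pb_\tau$. The operator $\Pi$ is the identity where some $\rho_i=0$, and $E$ is the identity where some $\rho'_i=\rho''_j=0$. Since $\Pi+E-\Pi E=1-(1-\Pi)(1-E)$, this function agrees with $f$ on the boundary.
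\end{proof}

\section{Construction of moduli spaces}

\subsection{Holomorphic spheres}

An irreducible holomorphic curve is not contained in all $n+1$ copies of a divisor, since these have empty intersection. So it has nonnegative intersection with every $V_q$, and every holomorphic sphere has $c_1\ge0$. A nonconstant holomorphic sphere, or disc on a brane, has positive area, so its class satisfies $A\cdot V>0$.

We use \cite[Lemma 4.4]{PS} in the following form. After a small perturbation of $J$ preserving our hypotheses, the simple stable genus-zero maps form manifolds of the expected dimension, once one prescribes the dual tree, the classes $A_\gamma$ of the components, and the divisors containing each component. (It is stated there for tame structures, and the proof is the same for compatible ones.) We fix such a $J$. For $p$ marked points, $\nu$ nodes and Chern number $c$, the expected dimension is
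\begin{equation}\label{eq:tree}
2n-6+2c+2p-2\nu-2\sum_q\Bigl(\chi_q+\sum_{\gamma\subset V_q}A_\gamma\cdot V_q\Bigr).
\end{equation}
Here $\chi_q$ is the number of connected components of the subforest mapping into $V_q$.

A set has \emph{dimension at most $d$} if it is covered by countably many smooth maps from manifolds of dimension at most $d$.

\begin{lem}\label{lem:sph}
The set of tuples $(y_0,\dots,y_m)\in V_K\times X^m$ lying on a nonconstant stable genus-zero $J$-curve of Chern number $c$ has dimension at most
\[
\dim V_K+2c+2m-4.
\]
\end{lem}
\begin{proof}
Mark the points, and replace the curve by a simple one with the same image and the same values at the marked points \cite[Proposition 6.1.2]{MS}. This does not increase $c$. Move the point marking $y_0$ onto a new constant component, together with one auxiliary marked point. Now $p=m+2$, $\nu\ge1$, and $\chi_q\ge1$ for $q\in K$. Apply \eqref{eq:tree}.
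\end{proof}

\subsection{Floer data}

For each pair of branes, choose a Hamiltonian $H_t$ supported in the interior of $W$, with nondegenerate chords. The morphism space is freely generated by the orientation lines $o_y$ of the chords. The following is the argument of \cite[Theorem 5.1]{FHS}, adapted to our support condition.

\begin{lem}
For generic $H$, all Floer strips are regular for the fixed $J$.
\end{lem}
\begin{proof}
We vary $H$ by functions vanishing to second order along the chords. Let $u$ be a strip with $\xi=\partial_su\not\equiv0$, and let $\eta$ lie in the cokernel of the universal linearization. The linearized equation has the form $\nabla_s+A$, where $A=J\nabla_t+(\text{order zero})$ is symmetric. So $\nabla_s\xi=-A\xi$ and $\nabla_s\eta=A\eta$.

For small $t$, the strip lies in the interior of $W$. By \cite[Theorem 4.3]{FHS}, at a dense open set of such $(s,t)$ we have $\xi\ne0$, and $u(s,t)$ differs from the time-$t$ points of the chords and from $u(s',t)$ for all $s'\ne s$. Near such a point, varying $H$ shows that $\int dh(\eta)\,ds=0$ for all functions $h$ supported near $u(s,t)$. Hence $\eta=f(t)\xi$ there.

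The two equations now give $2f\nabla_s\xi=f'J\xi$, so $f\,\partial_s|\xi|^2=0$. If $\eta\not\equiv0$, its zeros are isolated, so $|\xi|$ is independent of $s$ for small $t$. As $\xi$ decays, it vanishes there, which is a contradiction. So $\eta=0$, and the Sard--Smale theorem applies.
\end{proof}

\subsection{Perturbation data}

Fix a smooth map $TX\to X$, written $(x,v)\mapsto x+v$, which is a submersion on each fibre and has $x+0=x$.

A \emph{perturbation datum} for a type $\tau$ consists of the following, varying smoothly over $\Pb_\tau$:
\begin{itemize}
\item strip-like coordinates $(s,t)$ near the ends and on the necks around boundary nodes;
\item a fibrewise one-form $Y$ on the universal curve, with values in vector fields on $X$ tangent to every $V_q$;
\item a vector field $v_z$ on $X$ for each bulk or special point $z$.
\end{itemize}
We impose four conditions.
\begin{description}
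\item[(Ends)] $Y=X_H\,dt$ near ends and boundary nodes, and $Y=0$ near an interior node. Also $Y$ vanishes on vectors tangent to the boundary.
\item[(Symmetry)] The datum is invariant under permutations of the divisor points.
\item[(Consistency)] Over each face, the datum is given by those of the components. For $[0,1]\times F$, it restricts to two given data at $\lambda=0,1$.
\item[(Exactness)] For $\mu$, $\CO$, $\OC$ and $\CY$, the values of $Y$ are Hamiltonian fields of functions supported in $W$.
\end{description}

\subsection{Solutions}

Let $\square_*$ denote normalized smooth cubical chains. Choose a chain map $\iota:C\to\square_{2n-*}(X)$ inducing Poincar\'e duality, which is possible because $C$ is free. If $e\in C^0$ represents $1$, then $\iota(e)$ is a fundamental cycle. Let $\diag$ be its image in $X\times X$ under the diagonal map. By the K\"unneth theorem there is a cocycle $\delta=\sum\delta'\otimes\delta''\in C\otimes C$ such that $\sum\iota(\delta')\times\iota(\delta'')$ is homologous to $\diag$.

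A \emph{constraint} assigns a cube in $X$ to each bulk point, and a cube in $X^m$ to the $m$ special points together. A \emph{solution} consists of a domain in $P_\tau$, a map $u$ to $X$, and a point in each cube, such that:
\begin{itemize}
\item $(du-Y)^{0,1}=0$, with boundary on the branes and chords as limits;
\item $u$ meets $V$ exactly at the divisor points, with intersection number one at each;
\item the points $u(z)+v_z(u(z))$, for $z$ bulk or special, are the images of the chosen points of the cubes.
\end{itemize}
We identify solutions which differ by a permutation of the divisor points. Since $Y$ is tangent to the divisors, positivity of intersections applies to $u$, by passing to its graph. Thus $[u]\in\NE$.

For an $H$-core, we regard the solutions at $\lambda=0$ as a separate moduli space. They can also be viewed on the normalization, with constraint $\diag$ and $v=0$ at the two branches of the node. Transversality for them will include transversality to the faces of $\diag$.

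A \emph{weak solution} is the following more general object. Its domain has no boundary nodes, but its interior points may coincide. It has a map $u$ solving the equation, and \emph{bubbles} attached at finitely many interior points. Each bubble is a nonconstant stable genus-zero $J$-curve, and a bubble at the interior node joins the two branches. The constraints at a point carrying a bubble are imposed at arbitrary points of that bubble. At any other point the number of divisor points equals the local intersection number with $V$, unless the point lies on a sphere mapping into $V$.

The \emph{virtual dimension} of a weak solution is that of the space of solutions with the same type, cubes and total class. A weak solution is \emph{degenerate} if it is not a solution.

\subsection{Transversality}

Call perturbation data \emph{regular} for a collection of cubes if:
\begin{enumerate}
\item[(R1)] the spaces of solutions for these cubes and their faces are transversely cut out;
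\item[(R2)] every degenerate weak solution has virtual dimension at least $2$.
\end{enumerate}

\begin{prop}\label{prop:trans}
Regular data exist for any countable collection of cubes. For $[0,1]\times F$, any regular data may be prescribed at the two ends.
\end{prop}
\begin{proof}
We treat $\mu$ first, then the other fixed cores, then the moving ones. Within each, we use induction on the number of ends plus twice the number of interior points. By (Consistency), the datum is already determined on the boundary of $\Pb_\tau$.

\emph{Extension.} Two choices of strip-like coordinate differ by a holomorphic function which is real on the boundary. So they form an affine space, and extend by Lemma \ref{lem:ext}; compare \cite[Section 9g]{Se}. This determines $Y$ near the ends and nodes. Elsewhere the universal curve is locally trivial, so the same lemma and a partition of unity extend $Y$ and $v$. Averaging gives (Symmetry).

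We now vary the datum in a Banach space of smooth symmetric perturbations. They vanish over the boundary of $\Pb_\tau$, and on a fixed small neighbourhood of the ends and nodes. Symmetry is no restriction over a single domain, because a finite-order automorphism of a core is trivial.

\emph{The universal moduli space.} Consider $u$ on one component $\Sigma$. Let $K$ be the set of divisors containing its image, so $K=\emptyset$ unless $\Sigma$ is the sphere. We regard $u$ as a map to $V_K$. Let $z_1,z_2,\dots$ be finitely many distinct interior points. We claim that the universal space of such maps is regular, and that on it the values and complex-linear first derivatives at the $z_i$ can be varied arbitrarily.

There is an open set $U\subset\Sigma$, away from the $z_i$, on which varying $Y$ changes the equation arbitrarily. If $\Sigma$ has boundary, take $U$ near the boundary, where $u$ lies in $W$. On the sphere, take $U$ where $u$ misses the divisors not in $K$.

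Restrict the universal linearization $W^{2,p}\to W^{1,p}$, $p>2$, to sections whose values and complex-linear derivatives vanish at the $z_i$. A functional annihilating its image vanishes on $U$, hence away from the $z_i$ by unique continuation. So it is a combination of evaluations at the $z_i$. Testing on sections which look like $\overline{(z-z_i)}\,\xi_0$ near $z_i$ shows that it is zero. The restricted operator is therefore onto, which proves the claim.

Varying the $v_z$ moves the constrained points independently, even when they lie at the same place. So every incidence condition below is transverse on the universal space, and by the Sard--Smale theorem it is transverse for a generic datum. This gives (R1).

\emph{Degenerate solutions.} Suppose first that no component lies in $V$. From a weak solution, retain the domain with its distinct marked or bubble points, the map $u$, and the constrained points in $X$. We compare the dimension of the space of such objects with the virtual dimension, one point $z$ of the domain at a time.

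Suppose $z$ carries $k$ bulk points and $j$ divisor points. Put $\sigma=1$ if $z$ is special and $\sigma=0$ otherwise. We treat the interior node as a special point of one branch, whose constraint is the value of $u$ on the other; we take the other branch to be a disc. The codimensions of the constraints appear in both dimensions, so we ignore them.

In the virtual dimension these points contribute $2k$, since the position of a divisor point cancels its incidence condition. Their actual contribution is at most
\[
\begin{array}{ll}
2-2\min(j,2)&\text{if $\sigma=0$ and there is no bubble},\\
-2\min(j,1)&\text{if $\sigma=1$ and there is no bubble},\\
(2-2\sigma)-2c+\bigl(2c+2(k+\sigma)-4\bigr)=2k-2&\text{for a bubble of Chern number $c$}.
\end{array}
\]
In the first line, $j\ge2$ forces $u$ to be tangent to a divisor or to meet two of them, which is four conditions. In the last line, the three terms are the position of $z$, the loss in the index of $u$, and Lemma \ref{lem:sph} with $y_0=u(z)$.

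The contribution is at most $2k-2$ unless $z$ is a lone divisor point, bulk point, special point or node, in which case it is $2k$. So a degenerate weak solution lies in a space whose dimension is at least $2$ less than its virtual dimension.

Finally, suppose the sphere lies in $V_K$ with $K\ne\emptyset$, and has class $B$. Forget the divisor points on the sphere and at its node; the perturbation datum does not depend on their positions. The table applies with $j=0$ at these points, using Lemma \ref{lem:sph} for $V_K$, and each contribution is at most $2k$. The index of the sphere in $V_K$ is smaller than in $X$ by
\[
2\sum_{q\in K}(1+B\cdot V_q)\ge2 .
\]
So the same conclusion holds, and (R2) follows.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:cpt}
Fix regular data, a type, chords and cubes. There are finitely many solutions of virtual dimension $0$. Those of virtual dimension $1$ compactify to a one-manifold, whose boundary consists of the rigid configurations in which:
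\begin{enumerate}
\item[(i)] one $\mu$ disc or Floer strip has broken off; or
\item[(ii)] one constraint lies on a facet of its cube; or
\item[(iii)] $\lambda\in\{0,1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Only finitely many $A\in\NE$ have $A\cdot V=\ell$. The form $Y$ differs from a cut-off of $X_H\,dt$ by a bounded term supported away from the ends and necks. Since the branes are exact, the energy is bounded in terms of $\kappa(A)$ and the chords.

Take a Gromov--Floer limit of solutions whose domains converge in $\Pb_\tau$. Pass to a subsequence so that the points on the sphere, if there is one, also converge. Intersection numbers with $V$ are nonnegative and add up in the limit, and each bubble has $A\cdot V>0$. Hence divisor points accumulate wherever a bubble forms. But in $\Pb_\tau$ the divisor points stay away from the boundary, the ends and the boundary nodes. So there are no disc bubbles, and the limit consists of weak solutions and of Floer strips missing $V$.

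Add up the virtual dimensions of these pieces, taking strips modulo translation. The total is the original dimension, minus one for each boundary node or breaking, and minus one if $\lambda\in\{0,1\}$. The exception is $\lambda=1$ in an $H$-core, where by \eqref{eq:corner} we subtract one less than the number of boundary nodes and breakings. Every piece has dimension at least $0$, and a degenerate one has dimension at least $2$. So no piece is degenerate, and by (R1) only the listed limits occur.

Conversely, each listed configuration is regular and rigid. By the gluing theorem it is the limit of exactly one end of the one-dimensional space. For boundary nodes see \cite[Section 9]{Se} and \cite[Section 6]{Ab}, and for an interior node see \cite[Chapter 10]{MS}. The marked points are distinct and away from the nodes, so they only add finitely many smooth parameters and transverse conditions.
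\end{proof}

\subsection{Algebraic operations}

Let $F$ be a core with $m$ special points, $w$ a word in $T$, and $Z\in\square_*(X^m)$. Constrain the bulk points by applying $\iota$ to the letters of $w$, in order, and the special points by $Z$. Counting rigid solutions with weight $r^{[u]}$, and with the signs of Appendix \ref{sec:signs}, defines an operation $\Phi_F(w;Z)$. Degenerate cubes admit no rigid solutions, so this is well defined. We omit $\iota$ from the notation.

For the core $\mu$ we write $\mu(w)$, and include the Floer differential, counting strips missing $V$, when $w$ is empty. Put
\[
\mu=\mu(g),\qquad\Phi_F=\Phi_F(g;-).
\]
These sums converge, because $g_k$ and $r^A$ tend to zero as $k$ and $A\cdot V$ grow. The perturbation data do not depend on $g$.

\begin{prop}\label{prop:master}
We have $d\mu+\mu\circ\mu=0$, and $\partial\Phi_F=0$ for every other fixed core. For a moving core,
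\[
\partial\Phi_F=\pm\Phi_F|_{\lambda=0}\pm\Phi_F|_{\lambda=1},
\]
with signs depending only on $F$, and opposite for a product core.
\end{prop}
\begin{proof}
Count the boundary points in Proposition \ref{prop:cpt}. In case (i), the bulk points are shared between the two pieces in all possible ways, keeping their order. This replaces $w$ by $\Delta w$. The divisor points are unordered, and the weights multiply. Since $\Delta g=g\otimes g$, we obtain the terms of \eqref{eq:del} involving $\mu$.

In case (ii), facets of the special cube give the differential of $Z$. Facets of the bulk cubes give the differential of the words in $g$. Since $dg=0$, this equals the contribution of the differential of $R$. Together these give $d\Phi_F$. Case (iii) gives the right-hand side. The signs are checked in Appendix \ref{sec:signs}.
\end{proof}

\begin{lem}\label{lem:inv}
Let $F\ne\mu$ be a fixed core, and let $Z_0,Z_1$ be homotopic chain maps from a finite free complex to $\square_*(X^m)$. Keeping the data for $\mu$ fixed, define $\Phi_F(Z_i)$ using any data regular for $Z_i$. Then $\Phi_F(Z_0)$ and $\Phi_F(Z_1)$ are homotopic.
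\end{lem}
\begin{proof}
Choose a third set of data, regular for $Z_0$, $Z_1$ and the homotopy. For these data, $\partial\Phi_F=0$ turns the homotopy of constraints into a homotopy of operations. Join them to each of the given data using $[0,1]\times F$.
\end{proof}

\begin{lem}\label{lem:node}
Let $H$ be an $H$-core whose fibre at $\lambda=0$ has normalization $F_1\sqcup F_2$. Then $\Phi_H|_{\lambda=0}$ is homotopic to
\[
\sum\Phi_{F_1}(\dots,\delta')\,\Phi_{F_2}(\delta'',\dots).
\]
\end{lem}
\begin{proof}
Pull the data back to $F_1\sqcup F_2$, with $v=0$ at the branches of the node. The cycle $\iota(e)$ covers a generic point once, counted with sign. So the count for these data with constraint $\diag$ is $\Phi_H|_{\lambda=0}$.

These data are regular. Indeed, a degenerate weak solution gives one on the nodal curve, by joining any bubbles at the two branches. By Lemma \ref{lem:inv} we may replace $\diag$ by $\delta$, and the data by the product of the data for $F_1$ and $F_2$. The count then factors, because $\Delta g=g\otimes g$.
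\end{proof}

\section{Main constructions}

By Lemma \ref{lem:bc}, the identities above persist after tensoring with $S$ and inserting bounding cochains. We do this without further comment.

\subsection{Big quantum cohomology}\label{sec:QH}

The quantum product is defined on the chain level by
\[
a\star b=\sum\Phi_\GW(a,b,\delta')\,\delta''.
\]
It is a chain map by Proposition \ref{prop:master}. By Lemma \ref{lem:inv}, it is independent of the data up to homotopy.

The data for $\GW$ do not depend on the positions of the marked points, and there are no degenerate weak solutions in dimension zero. So each count is unchanged when $Y$ is perturbed slightly to a generic inhomogeneous term, no longer tangent to $V$. On cycles it is therefore the Gromov--Witten invariant of \cite{RT}. These invariants are graded symmetric, so they take the same value on $\gbig$ as on $\exp(\sum_{i\le N}r_ix_i)$. This gives \eqref{eq:GW}. As in \cite{S}, we regard associativity and commutativity of $\star$ as part of Gromov--Witten theory; our proofs do not use them.

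\begin{lem}\label{lem:e}
On $QH^*(X;S)$ we have $e\star b=b$.
\end{lem}
\begin{proof}
The data for $\GW$ may be chosen separately for each $(k,\ell)$. Start with $Y=0$ and generic $v$. In a rigid count with first input $e$ and Chern number $c$, the other $k+2$ constraints have total codimension $2n+2c+2k$.

By Lemma \ref{lem:sph}, the $(k+2)$-tuples on nonconstant curves have dimension at most $2n+2c+2k-2$. Those on constant curves have dimension $2n$. So no stable $J$-curve meets the constraints unless $k=\ell=0$. By Gromov compactness, there are then no solutions for nearby regular data either.

For $k=\ell=0$ we keep $Y=0$. The solutions are constant and regular, so $\Phi_\GW(e,b,b')$ is the intersection number $b\cdot b'$. Since $\delta$ is homologous to the diagonal, Poincar\'e duality says that $b\mapsto\sum(b\cdot\delta')\,\delta''$ is chain homotopic to the identity.
\end{proof}

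\subsection{Big relative Fukaya category}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
The maps $\mu=\mu(g)$ satisfy the $A_\infty$ relations by Proposition \ref{prop:master}. A disc without inputs has a bulk or divisor point, so the curvature lies in $R_{\ge1}$.

For $g=1$ we count discs with unordered marked points on $V$, weighted by $r^{[u]}$. This is the definition of the small category in \cite{PS}, for data with constant almost complex structure. Modulo $R_{\ge1}$, only curves missing $V$ contribute. By (Exactness) and the maximum principle of \cite{PS}, they lie in $W$. So the reduction is $\F(W)$, as Lemma \ref{lem:unit} requires.
\end{proof}

\subsection{Closed--open map}

A decorated $\CO$ core is a decorated $\mu$ core whose first bulk point has been declared special. We give it the perturbation data of that $\mu$ core, and define
\[
\CO(a)=\Phi_\CO(a)=\mu(ag).
\]

\begin{proof}[Proof of Theorem \ref{thm:co}]
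By Proposition \ref{prop:master}, $\CO$ is a chain map. By its definition it is the coefficient of $\epsilon$ in $\mu((1+\epsilon a)g)$.

Apply Proposition \ref{prop:master} to $H_\CO$. The term at $\lambda=1$ is $\CO(a)\cup\CO(b)$. By Lemma \ref{lem:node}, the term at $\lambda=0$ is homotopic to $\CO(a\star b)$. So on cohomology
\[
\CO(a\star b)=\pm\,\CO(a)\cup\CO(b),
\]
with a constant sign. The overall sign of $\cup$ depends on the sign chosen for the suspension identifying deformations with Hochschild classes, and the two choices give algebras isomorphic via $-1$. We make the choice for which the sign is $+$, and use it also for $\cap$ and for composition in $H(\A)$.

By Lemma \ref{lem:e}, $\CO(e)$ is now an idempotent. Modulo $S_{\ge1}$, its length-zero components count discs in $W$ with one output and a vacuous interior constraint. Up to sign, these are the cohomological units of $\F(W)$ \cite[Sections 8 and 9]{Se}. By Lemma \ref{lem:unit}, $\A$ is cohomologically unital and $\CO(e)$ is the unit.
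\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KS}]
Suppose that $g=g'g''$ is a product of bulk elements. We claim that $a\mapsto\mu(g'ag'')$ is chain homotopic to $\CO$.

Refine the types of $\CO$ by recording a position for the special point in the ordering of the bulk points. Propositions \ref{prop:trans}--\ref{prop:master} and Lemma \ref{lem:inv} apply unchanged to counts weighted by $g'ag''$, because
\[
\Delta(g'ag'')=g'ag''\otimes g+g\otimes g'ag''.
\]
There are two regular choices of data for these types. Treating the special point as a bulk point in its recorded position gives $\mu(g'ag'')$. Ignoring that position gives $\CO(a)$. The claim follows from Lemma \ref{lem:inv}.

It remains to differentiate $g$. Write $g_{<i},g_{\ge i},\dots$ for the partial products in $\gbig$. If $x_i$ is even, then $\partial g/\partial r_i=g_{<i}\,x_i\,g_{\ge i}$. If $x_i$ is odd, then $\exp(r_ix_i)=1+r_ix_i$, so the same formula holds modulo $r_i$, and
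\[
2\,\partial g/\partial r_i=g_{<i}\,x_i\,g_{\ge i}+g_{\le i}\,x_i\,g_{>i}.
\]
For $g=\exp(\alpha)$ over $\Q$, we have
\[
\partial g/\partial r_i=\int_0^1\exp(s\alpha)\,x_i\exp((1-s)\alpha)\,ds .
\]
Apply the claim in each case. In the last, the homotopy is polynomial in $s$ at each order, so it can be integrated.
\end{proof}

\subsection{Open--closed map}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
Put $\OC(\gamma)=\sum\Phi_\OC(\gamma;\delta')\,\delta''$. It is a chain map by Proposition \ref{prop:master}.

Apply that proposition to $H_\OC$. Constrain one special point by $a$, choosing the one which gives the order of inputs in the cap product. Use the other as the output, by contracting with $\delta$. The term at $\lambda=1$ is $\OC(\CO(a)\cap\gamma)$. At $\lambda=0$, order the three points of the sphere as $a$, the node, and the output. Lemma \ref{lem:node} then gives
\[
\OC(\CO(a)\cap\gamma)=\varepsilon\,a\star\OC(\gamma)
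\]
on cohomology, with the Koszul rule understood and $\varepsilon=\pm1$ constant.

Take $a=e$. Lemmas \ref{lem:unit} and \ref{lem:e} give $\OC=\varepsilon\,\OC$. So the identity holds with $\varepsilon$ omitted.
\end{proof}

\subsection{Cardy condition and generation}

\begin{proof}[Proof of Theorem \ref{thm:cardy}]
The equation $\partial\Phi_\CY=0$ says that $\Phi_\CY$ is a bimodule morphism $\A_\Delta[-n]\to\A^!$. Apply Proposition \ref{prop:master} to $H_\CY$. By Lemma \ref{lem:node}, the term at $\lambda=0$ is homotopic to $\CO\circ\OC$.

At $\lambda=1$, the entries of the Hochschild chain nearest the distinguished one go to the $\CY$ disc. The others enter the $\mu$ disc between the two outputs of $\CY$. So this term is $\bar\mu\circ(\Phi_\CY)_*$. Hence $\CO\circ\OC=\varepsilon\,\bar\mu\circ(\Phi_\CY)_*$ on cohomology, with $\varepsilon=\pm1$ constant. Put $\CY=\varepsilon\,\Phi_\CY$.
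\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Suppose that $\OC(\gamma)=e$ with $\gamma\in HH_*(\B)$. Then $\CY_*\gamma\in HH_*(\B,\A^!)$. By Theorems \ref{thm:co} and \ref{thm:cardy}, its image under $\bar\mu$ is the unit $\CO(e)$. Apply Lemma \ref{lem:gen}.
\end{proof}

All of the homotopies used are $S$-linear. They therefore survive a further extension of scalars in $\A$, for example from a Novikov ring to its field of fractions, and the criterion holds there too.

\appendix
\section{Signs}\label{sec:signs}

Write $|E|$ for the orientation line of a vector space or Fredholm operator $E$, graded by dimension or index.

\paragraph{Operators.}
We use the standard orientation theory for spin boundary conditions; see \cite[Section 11]{Se} and \cite[Theorem 4.3.3]{WW}. For the linearized operator $D_u$ it gives an isomorphism
\[
|D_u|\cong O_F\otimes\bigotimes_{\text{outputs}}o_y\otimes\bigotimes_{\text{inputs}}o_y^\vee .
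\]
The line $O_F$ depends only on the core, and is trivial for $\mu$. These isomorphisms are compatible with gluing on a disc with one output. For the other gluings, they are compatible up to a sign depending only on $n$ and on the degeneration of the core.

\paragraph{Domains.}
For an unmarked surface $\Sigma$, put
\[
\Lambda_\Sigma=|H^1(\Sigma,T\Sigma)|\otimes|H^0(\Sigma,T\Sigma)|^\vee,
\]
where vector fields are required to be tangent to the boundary. This line is odd for the disc. Each end $p$ adds the odd line $l_p=|T_p\partial\Sigma|$, and each interior point adds a complex line. So
\[
|TP_\tau|\cong\Lambda_F\otimes\bigotimes_pl_p ,
\]
with $\Lambda_F$ independent of the decorations. For a moving core, $\Lambda_F$ differs from $\Lambda_\Sigma$ by a line pulled back from the undecorated family.

The divisors are co-oriented by $J$. So divisor points contribute no sign, and permuting them preserves orientations. The cubes representing $x\in C$ contribute a line of parity $|x|$.

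We use $l_p$ as the shift in $hom[1]$, and fix a generator of $\Lambda_F\otimes O_F$ for each core. For $\GW$ we take the complex orientation. For disjoint unions we take the product, and for $\CO$ the generator inherited from $\mu$. Every rigid solution then gives a signed term of a multilinear operation obeying the Koszul rule.

\paragraph{Boundary points.}
Suppose a disc bubbles off, with branch $p$ on the disc and $p'$ on the remaining surface. Let $\nu$ be the normal direction to this face. Gluing on a disc does not change $\Lambda_F$, so plumbing gives an isomorphism
\[
|\nu|\otimes\Lambda_{\mathrm{disc}}\otimes l_p\otimes l_{p'}\cong\Z .
\]
It can be read off from a bubble with two further boundary points, whose positions after gluing have their midpoint and their distance as coordinates. So it does not depend on the core, on the other marked points, or on which of $p,p'$ is the output. Floer strips obey the same rule, with $\Lambda_{\mathrm{disc}}$ and the lines of the two ends together giving the inverse of the line of translations.

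Composition of operations contracts the line of an output with that of an input, in a fixed order. The lines $l_p$ and $l_{p'}$ are both odd. Hence faces where the disc feeds $\Phi$ and faces where $\Phi$ feeds the disc have opposite signs. Moving $\Lambda_{\mathrm{disc}}$ past $\Lambda_F\otimes O_F$ costs $(-1)^{|\Phi|}$. So the boundary points of kind (i) contribute
\[
c\,\bigl(\mu\circ\Phi-(-1)^{|\Phi|}\Phi\circ\mu\bigr)
\]
for a universal sign $c$. For the core $\mu$ itself they contribute $c\,\mu\circ\mu$. Facets of cubes contribute $d\Phi$. Changing the generator of $\Lambda_{\mathrm{disc}}$ changes $c$, and we choose it so that the two contributions add up to \eqref{eq:del}.

Finally, at $\lambda=0$ or $1$ we compare $\Lambda_F\otimes O_F$ with the corresponding lines of the pieces. This comparison involves only the undecorated core, so its sign is a constant. For a product core, the two ends have opposite boundary orientations. This completes the proof of Proposition \ref{prop:master}.

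\end{document}
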